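Claude

*Autonomous unpublished manuscript*

**Three complete families and an exact color symmetry from two colorless preons in quaternionic quantum mechanics**

We give an exactly solvable Hamiltonian, with two-body forces, for the twelve preon modes contained in Adler's quaternionic quasiparticles $T$ and $V$. Its ground level consists of 96 states with the quantum numbers of three standard model families, including antiparticles and right-handed neutrinos. All other states in Fock space, among them the 44 exotic composites of Adler's construction, lie above a gap. The preons carry no color, but there are exactly three independent conserved two-body operators that convert $VV$ into $TT$, and on the ground level they generate the Pati-Salam $SU(4)$. Color $SU(3)$, $B-L$ and $SU(2)_L\times SU(2)_R$ follow from this algebra. In complex quantum mechanics two-body forces cannot isolate the same states: the gap to an exotic state is at most $5/3$ times their own splitting, and this constant is sharp. The model is a nonrelativistic shell model, and gauge bosons and masses are not derived.

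&nbsp;

Harari [1] and Shupe [2] observed that the charges in a lepton-quark family are those of triples of two preons $T$ and $V$, with charges 1/3 and 0. They proposed that the three orderings of $TTV$ be read as colors. Adler [3] gave these orderings a meaning by using quasiparticles with quaternionic wave functions. From three postulated rules he obtained 48 spin 1/2 states, matching three families without their antiparticles. The same rules produced 44 unobserved states, namely spin 3/2 quarks, spin 3/2 leptons and a fractionally charged lepton doublet. No Hamiltonian was shown to have the composites as eigenstates, and color was a label with no group acting on it. Adler later reported that he had found no way to generate an exact color symmetry dynamically in quaternionic quantum mechanics, and he turned to colored preons [4].

Other work has mainly followed two routes. In dynamical models, from that of Harari and Seiberg [5] to the recent three-family $SU(15)$ theory [6], color is assigned to the preons at the outset. In algebraic constructions [7], the gauge group and the fermion states are located inside a Clifford algebra. Gresnigt [8] has obtained in this way three families with the full standard model gauge algebra, but the fermion subspaces are selected algebraically, and a dynamical account is left open.

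In this Letter we keep the two colorless preons of Ref. [3] and replace its rules for composites by a Hamiltonian. The resulting ground level contains Adler's 48 states, completes them to three full families, and contains nothing else. Conserved preon operators then supply the missing color group. Our tools are the classical shell model methods of fractional parentage and particle-hole conjugation [9]. We first solve the model and derive its symmetry algebra. We then show that complex quantum mechanics cannot reproduce its spectrum with two-body forces, and we close with the limitations of the construction.

Let $p_n(\vec r\,)$, with $n=t_\uparrow,t_\downarrow,v_\uparrow,v_\downarrow$, be canonical fermion annihilation operators. As in Refs. [3,10], they are real matrices in the occupation number basis and commute with the left-acting quaternion units, which obey
$$E_AE_B=-\delta_{AB}+\sum_C\epsilon_{ABC}E_C .\tag{1a}$$
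We take the real wave functions $a_A(\vec r\,)$ to be spherically symmetric and to satisfy $\int d^3r\,a_Aa_B=\delta_{AB}/3$, which is Eq. (4c) of Ref. [3]. The quasiparticle operators are then
$$P_n=\frac1{\sqrt3}\sum_AE_A\,p_{nA},\qquad p_{nA}=\sqrt3\int d^3r\,a_A(\vec r\,)\,p_n(\vec r\,).\tag{1b}$$
We call the twelve canonical modes $p_{nA}$ the *shell*. We also write them as $t_i,v_i$, where $i=(A,\alpha)$ and $\alpha=\uparrow,\downarrow$.

Let $N_T,N_V$ count the preons in the shell, let $N=N_T+N_V$, and let $N'$ count all preons outside it. The group $G=SO(3)\times SU(2)$ acts on the indices $A$ and $\alpha$ of the shell, with generators $\vec\Lambda$ and $\vec S$. The first factor is an internal symmetry, and $\vec S$ is the physical spin. We label multiplets of $G$ by $(\Lambda,S)$, so that one preon is a $(1,\frac12)$. By a two-body operator we mean a polynomial of degree at most four in the preon operators and their adjoints.

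We define the electric charge with the symmetric ordering used in hole theory,
$$Q=\frac16\sum_i[t_i^\dagger,t_i]=\frac13(N_T-3).\tag{2}$$
Each $T$ still carries charge 1/3, but charge is measured from the half filled shell, whereas Ref. [3] measures it from the empty one. The Harari-Shupe content of a state is the excess $(N_T-3,N_V-3)$, with negative entries counting antipreons.

The two-body operators
$$h_1=\vec\Lambda^2-2,\qquad h_2=\vec S^2-\tfrac34+2N',\qquad h_3=(N-6)^2-9\tag{3a}$$
are real and symmetric, and they commute with one another. Our anti-self-adjoint Hamiltonian attaches one of them to each quaternion unit,
$$\tilde H=\sum_AE_A\,(g_Ah_A+q_A),\tag{3b}$$
with real constants $g_A,q_A$. We recall that energies in quaternionic quantum mechanics are the eigenvalues of the modulus $|\tilde H|=(-\tilde H^2)^{1/2}$, since the sign of an eigenvalue of $\tilde H$ can be reversed by changing the ray representative [10].

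***Theorem 1.*** *Suppose that $|g_A|\ge\mu>|\vec q\,|$ for $A=1,2,3$. The ground level of $\tilde H$ in the full Fock space is the 96-dimensional space*
$$W=\{\,N'=0,\quad\Lambda=1,\quad S=\tfrac12,\quad N=3\ \text{or}\ 9\,\}.$$
*Its energy is $|\vec q\,|$, and every other level has energy at least $2\mu-|\vec q\,|$. The $N=3$ half of $W$ is spanned by the 48 spin 1/2 composites of Table 3 of Ref. [3], and the other 44 composites of Ref. [3] are orthogonal to $W$.*

To prove this, we note that the commutativity of the $h_A$ gives
$$-\tilde H^2=\sum_A(g_Ah_A+q_A)^2 .\tag{4}$$
Nonzero eigenvalues of $h_1$ and $h_3$ have modulus at least 2 and 5 respectively. When $h_3=0$ the number $N$ is odd, so $S\ge\frac12$. In that case $h_2\ge2$ unless $S=\frac12$ and $N'=0$. Thus $W$ is the common kernel of the $h_A$, and on every other joint eigenspace some $|h_A|$ is at least 2. The energy bounds follow from the triangle inequality.

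We count the states using the multiplets of a single flavor, listed in Table 1. The sectors $(N_T,N_V)=(3,0)$ and $(0,3)$ each contain one $(1,\frac12)$. In the sectors $(2,1)$ and $(1,2)$, the pair of like preons lies in one of the three *channels*
$$(0,0),\qquad(1,1),\qquad(2,0),\tag{5}$$
which we label by their first entry $\ell=0,1,2$. Each channel, coupled to the remaining preon, gives $(1,\frac12)$ exactly once. Hence there are $1+3+3+1$ multiplets, or 48 states, at $N=3$.

For $N=9$ we use particle-hole conjugation. The real orthogonal matrix $\omega_{ij}=\delta_{AB}\epsilon_{\alpha\beta}$ is a $G$-invariant bilinear form. Let $\kappa$ be the real orthogonal operator that takes the empty shell to the filled shell and obeys
$$\kappa\,t_i\,\kappa^{-1}=\sum_j\omega_{ij}t_j^\dagger,\qquad\kappa\,v_i\,\kappa^{-1}=\sum_j\omega_{ij}v_j^\dagger .\tag{6}$$
It exists because the right-hand sides are canonical and annihilate the filled shell. They transform under $G$ as $t_i,v_i$ do, and the filled shell is a singlet, so $\kappa$ commutes with $G$. Since $\kappa$ sends $(N_T,N_V)$ to $(6-N_T,6-N_V)$, there are also 48 states at $N=9$.

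It remains to compare with Ref. [3]. From Eq. (1a),
$$3^{3/2}P_kP_mP_n=-\sum_{A,B,C}\epsilon_{ABC}\,p_{kA}p_{mB}p_{nC}+\sum_AE_A\,C^A_{kmn},\tag{7a}$$
where
$$C^A_{kmn}=-U^A_{km;n}-U^A_{mn;k}+U^A_{nk;m},\qquad U^A_{km;n}=\sum_Bp_{kB}p_{mB}p_{nA}.\tag{7b}$$
The first term of Eq. (7a) gives the 20 states of Adler's Table 2, which have $\Lambda=0$. The $C^A$ give his Table 3. Since $C^A_{kmn}+C^A_{nkm}=-2U^A_{km;n}$, the $C^A$ and the $U^A$ have the same span. Every vector in a product of three vectors is a combination of the three possible contractions. The adjoints of the $U^A$ therefore create all $N=3$ states with $\Lambda=1$, and their spin 1/2 part is the $N=3$ half of $W$. This proves Theorem 1.

The degeneracy of $W$ is exact for an open set of the constants in Eq. (3b), and the gap can be made as large as we please. We have given up the assumption of Ref. [3] that the forces are independent of both spin and flavor. This is unavoidable, because such forces commute with the interchange of the spin and flavor labels, which turns the spin 1/2 leptons of Adler's Table 3 into his spin 3/2 quarks.

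We turn now to symmetries. On each joint eigenspace of the $h_A$ we have $\tilde H=\mathcal I\,|\tilde H|$, where $\mathcal I$ is a unit imaginary combination of the $E_A$. We set $\mathcal I=E_1$ where $\tilde H$ vanishes. If real operators $O_1,O_2$ commute with the $h_A$, then $O_1+\mathcal IO_2$ commutes with $\tilde H$, and the map $O_1+iO_2\mapsto O_1+\mathcal IO_2$ preserves products and adjoints. We may therefore compute symmetry algebras in ordinary complex notation, as we have already done for $G$.

Any level with 96 states admits many abstract actions of $SU(3)$. The question is whether simple preon operators single out one with the right representations. We consider the *pair conversions*
$$X=\sum_{i,j,k,m}x_{ijkm}\,t_i^\dagger t_j^\dagger v_mv_k ,\tag{8a}$$
with $x$ real and antisymmetric in $ij$ and in $km$. Among two-body operators that conserve $N$, these carry the largest charge. Let $\Pi^\ell$ be the real symmetric projector on channel $\ell$, and put
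$$X_\ell=\frac12\sum_{i,j,k,m}\Pi^\ell_{ij,km}\,t_i^\dagger t_j^\dagger v_mv_k ,\qquad\ell=0,1,2.\tag{8b}$$

***Theorem 2.*** *The pair conversions that commute with $\tilde H$ are exactly the real linear combinations of $X_0,X_1,X_2$. On $W$, these operators and their adjoints generate the complexified Lie algebra of $SU(4)$. The unitary operators on $W$ that commute with this $SU(4)$ and with $G$ form $U(2)\times U(2)$. Under the resulting group $SU(4)\times SU(2)_L\times SU(2)_R$,*
$$W=\big[(4,2,1)\oplus(\bar4,1,2)\big]\otimes(3\ \text{families})\otimes(\text{spin}\ \tfrac12).\tag{9a}$$
*The subalgebra of $su(4)$ that commutes with $Q$ is that of $SU(3)\times U(1)_{B-L}$, and on $W$*
$$B-L=\tfrac13(N_T-N_V),\qquad Q=I_{3L}+I_{3R}+\tfrac12(B-L).\tag{9b}$$

Equations (9a,b) are the Pati-Salam assignments [11] for three families. We begin the proof by finding the conserved conversions. Each $X_\ell$ commutes with $G$, $N$ and $N'$, and hence with $\tilde H$. Conversely, a real $X$ that commutes with $\tilde H$ commutes with each $h_A$, and so with $\vec\Lambda^2$ and $\vec S^2$. Let $\phi$ be the singlet state with all six $v$ modes filled and no other preons. Then $X\phi$ is a singlet. The map $X\mapsto X\phi$ is injective and commutes with $G$, so $X$ itself is invariant. The channels in Eq. (5) are inequivalent, and Schur's lemma makes $x$ a combination of the $\Pi^\ell$.

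Next let $\sigma$ be the operator that interchanges $t$ and $v$. We have
$$\sigma X_\ell\,\sigma^{-1}=X_\ell^\dagger,\qquad\kappa X_\ell\,\kappa^{-1}=X_\ell^\dagger .\tag{10}$$
The first relation expresses the symmetry of $\Pi^\ell$. For the second, note that $\omega$ is itself a spin rotation and so leaves $\Pi^\ell$ invariant. Equation (6) then replaces $t_i^\dagger t_j^\dagger v_mv_k$ in Eq. (8b) by $t_it_jv_m^\dagger v_k^\dagger=v_k^\dagger v_m^\dagger t_jt_i$, which is its adjoint. It follows that $w=\kappa\sigma$ commutes with all the $X_\ell$ and $X_\ell^\dagger$, as well as with $G$.

Let $e$ denote the orthonormal multiplet of $W$ with $(N_T,N_V)=(0,3)$. We suppress its index $i$, which is unchanged by every operator that follows. On states with no $t$ preons, $X_\ell^\dagger X_m$ equals $\delta_{\ell m}$ times the operator that counts $vv$ pairs in channel $\ell$. Hence
$$X_\ell^\dagger X_m\,e=\delta_{\ell m}\,c_\ell^2\,e,\tag{11a}$$
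where $c_\ell^2$ is the mean number of such pairs in $e$. Three angular momenta with sum $\vec J$ obey
$$\sum_{a<b}(\vec j_a+\vec j_b)^2=\vec J^{\,2}+\sum_a\vec j_a^{\,2}.$$
Counting all pairs, and applying this identity to $\vec S$ and to $\vec\Lambda$, we get
$$c_0^2+c_1^2+c_2^2=3,\qquad2c_1^2=3,\qquad2c_1^2+6c_2^2=8,\tag{11b}$$
so that
$$c_0^2=\tfrac23,\qquad c_1^2=\tfrac32,\qquad c_2^2=\tfrac56 .\tag{11c}$$
[The numbers $c_\ell^2/3$ are the squared fractional parentage coefficients [9] of the atomic term $p^3\,{}^2P$.]

None of the $c_\ell$ vanishes, so we can set $\hat X_\ell=X_\ell/c_\ell$ and define four quartets,
$$\begin{aligned}(d_\ell,\,e)&=(\hat X_\ell e,\;e),&\qquad(u^c_\ell,\,\nu^c)&=(-\sigma d_\ell,\;\sigma e),\\(u_\ell,\,\nu)&=(wd_\ell,\;we),&\qquad(d^c_\ell,\,e^c)&=(wu^c_\ell,\;w\nu^c).\end{aligned}\tag{12}$$
Their occupation numbers are given in Table 2. By Eq. (11a) these sixteen multiplets are orthonormal, so they form a basis of $W$.

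On the first quartet, Eq. (11a) and the occupation numbers give
$$\hat X_\ell\,e=d_\ell,\qquad\hat X_\ell\,d_m=0,\qquad\hat X_\ell^\dagger e=0,\qquad\hat X_\ell^\dagger d_m=\delta_{\ell m}e .\tag{13a}$$
Applying $\sigma$ and using Eq. (10), we find on the second
$$\hat X_\ell^\dagger\nu^c=-u^c_\ell,\qquad\hat X_\ell^\dagger u^c_m=0,\qquad\hat X_\ell\,\nu^c=0,\qquad\hat X_\ell\,u^c_m=-\delta_{\ell m}\nu^c .\tag{13b}$$
The operator $w$ carries these relations unchanged to the other two quartets.

Number the members of each quartet $0,1,2,3$, with the lepton last, and let $\theta_{ab}$ be the $4\times4$ matrix units. For a traceless matrix $y$, let $\rho(y)$ act as $y$ on $(d,e)$ and $(u,\nu)$, and as $-y^T$ on $(u^c,\nu^c)$ and $(d^c,e^c)$. This is a faithful representation of $sl(4)$, with $\rho(y)^\dagger=\rho(y^\dagger)$. Equations (13a,b) say that on all of $W$
$$\hat X_\ell=\rho(\theta_{\ell3}),\qquad\hat X_\ell^\dagger=\rho(\theta_{3\ell}),\tag{14a}$$
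and therefore
$$[\hat X_\ell,\hat X_m^\dagger]=\rho(\theta_{\ell m}-\delta_{\ell m}\theta_{33}).\tag{14b}$$
These fifteen matrices are a basis of $sl(4)$. The algebra thus closes on a single $SU(4)$, with two quartets in the $4$ and two in the $\bar4$. The closure depends on Eq. (10), which forces the same three constants $c_\ell$ to appear in all four quartets.

Since the $4$ and the $\bar4$ are inequivalent, Schur's lemma gives the commutant $U(2)\times U(2)$. Its two $SU(2)$ factors have the doublets $(w\psi,\psi)$, where $\psi$ is an $N=3$ state of the $4$ or of the $\bar4$ respectively. Thus $I_{3L}+I_{3R}=(N-6)/6$. The weak raising operators are restrictions of $w$, which realizes the substitution $\bar V\to T$, $\bar T\to V$ familiar from the rishon model [1,5].

Finally, Eq. (14b) and the occupation numbers give, on $W$,
$$\sum_\ell[\hat X_\ell,\hat X_\ell^\dagger]=\rho\big(\mathrm{diag}(1,1,1,-3)\big)=N_T-N_V .\tag{14c}$$
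The middle expression is the Pati-Salam generator $3(B-L)$, and Eq. (9b) now follows from Eq. (2). The operators in Eq. (14a) carry charge $\pm\frac23$, so the neutral subalgebra is spanned by Eq. (14b). It consists of $B-L$ and the eight combinations traceless in $\ell,m$, which generate $SU(3)$. This completes the proof of Theorem 2.

Color thus has a concrete meaning. In the $N=3$ states, the color of a quark is the channel occupied by its two like preons, and there are three colors because Eq. (5) has three entries. At fixed $A$ and spin, the three sets of charge 2/3, spin 1/2 quarks in Adler's Table 3 span one color triplet. Rule 3 of Ref. [3] reads $A$ as color for quarks and as family for leptons. In Theorem 2 it is the family index for both.

The number of families is also tied to the charges. If $A$ took $r$ values, Eq. (2) would become $Q=(N_T-r)/3$, and the states of three like preons would have charges $1-r/3$ and $-r/3$. One of them is neutral only for $r=3$.

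The color generators in Eq. (14b) have degree six in the preon operators, and no lower degree is possible. Let $O$ be a two-body operator, with complex coefficients, whose matrix on $W$ commutes with $G$, $N_T$ and $N_V$. Averaging $O$ over these symmetries leaves that matrix unchanged. The $tt$, $vv$ and $tv$ pair spaces each contain any multiplet of $G$ at most once. On the shell, the average is therefore a combination of $1$, $N_T$, $N_V$ and operators that count pairs in a given multiplet. All of these have symmetric matrices in a real orthonormal basis of $W$. The commutator of two symmetric matrices is antisymmetric, so any Lie algebra of such matrices is abelian.

The color symmetry extends to interacting composites. Place shells with disjoint supports at sites $x$, and describe them by a complex Hamiltonian, as Ref. [3] does for asymptotic states. Define the color generators at $x$ by Eq. (14b) on $W_x$, and as zero on its complement. They commute with $\vec\Lambda$, $\vec S$, $N_T$ and $N_V$ at every site, and they are permuted by the operators that interchange the contents of two shells. Their sums over $x$ therefore generate an exact $SU(3)$ symmetry of every Hamiltonian built from these operators. This class includes the shell energies $|\tilde H_x|$, Coulomb and spin-spin forces, and the motion of whole composites. It does not include tunneling of single preons.

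We next ask whether the quaternions are needed. The self-adjoint operator in Eq. (4) has the same ground level in complex quantum mechanics, but it contains four-body forces. For two-body forces there is the following obstruction.

***Theorem 3.*** *Let $H$ be any self-adjoint two-body Hamiltonian in complex quantum mechanics, with no symmetry assumed. Suppose that its expectation values in the normalized states of the $N=3$ half of $W$ lie in $[\mathcal E,\mathcal E+\delta]$. Then some spin 1/2 state of three shell preons, orthogonal to $W$, has expectation value at most $\mathcal E+\frac53\delta$. The constant $\frac53$ cannot be lowered.*

For the proof, let $\vec\tau$ be the flavor spin, under which $(t,v)$ is a doublet. Table 3 lists four multiplets $a,b,c,d$ with $S=\tau=\frac12$. The first two lie in $W$ and the last two are orthogonal to it. Let $\mathcal E_a,\dots,\mathcal E_d$ be the normalized traces of $H$ over them. These traces do not change when $H$ is averaged over $G$ and the flavor $SU(2)$, so we may take $H$ to be invariant.

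Between three-preon shell states, $H$ is a sum over pairs. The pair space consists of six inequivalent multiplets, with $\ell=0,1,2$ and spin 0 or 1, the flavor spin being fixed by antisymmetry. Let $\pi^o,\pi^s,\pi^f$ exchange the $A$, spin and flavor indices of a pair, and let $K$ be three times the projector on $\ell=0$. An invariant pair operator is then a combination of $1,\pi^o,K$ and their products with $\pi^s$. We have $\pi^o\pi^s=-\pi^f$, and the scalar product of the two $SO(3)$ generators is $\pi^o-K$. Hence
$$H=b_0+b_1\vec\Lambda^2+b_2\vec S^2+b_3\vec\tau^{\,2}+b_4M+b_5Z,\tag{15a}$$
where
$$M=\sum_{\rm pairs}\pi^o,\qquad Z=\sum_{\rm pairs}K\pi^s,\qquad\sum_{\rm pairs}K=M+3-\tfrac12\vec\Lambda^2 .\tag{15b}$$

Because $K\pi^o=K$, we have $K\pi^f=-K\pi^s$. Interchanging the spin and flavor labels therefore reverses the sign of $Z$, while mapping each multiplet of Table 3 to itself. So $Z$ has zero trace on each of them. The values of $\Lambda$ and $M$ in Table 3 now give the sum rule
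$$2\mathcal E_c+\mathcal E_d=5\mathcal E_b-2\mathcal E_a .\tag{16}$$
The right-hand side is at most $3\mathcal E+5\delta$, which proves the bound.

To see that it is sharp, take
$$H=\frac\delta3\Big(5-\sum_{\rm pairs}K\Big)+\delta\Big(\vec S^2-\frac34\Big).\tag{17}$$
By Eq. (15b) and the caption of Table 3, $\sum K$ is 5 or 2 on three-preon states with $\Lambda=1$, and zero on all others. The 48 states have energies $0$ and $\delta$, the remaining spin 1/2 states have $\frac53\delta$, and the spin 3/2 states have at least $3\delta$. This proves Theorem 3. By contrast, the quaternionic Hamiltonian of Eq. (3b) has $\delta=0$ and an arbitrarily large gap.

The same calculation shows that the operators in Eq. (3a) are the only ones available. Let $h$ be a two-body shell operator that commutes with $G$, $\vec\tau$ and $N$, and annihilates $W$. It has the form of Eq. (15a) on the whole shell Fock space, with $b_0$ a quadratic polynomial in $N$. Comparing its traces on $a$ and $b$ gives $b_4=0$.

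If $b_5$ were nonzero, $Z$ would be constant on $a\oplus b$, and hence zero there. Then $\sum K(1-\pi^s)$ would be invertible on $a\oplus b$, with eigenvalues 5 and 2. But its range consists of states made from one preon and a pair with $\ell=0$, spin 0 and flavor spin 1, and these contain only one multiplet with $\tau=\frac12$. So $b_5=0$, and the $\tau=\frac32$ states of $W$ then give $b_3=0$. What remains of $h$ after subtracting $b_1h_1+b_2h_2$ is a quadratic in $N$ vanishing at 3 and 9, that is, a multiple of $h_3$. There are thus exactly three independent invariant two-body conditions satisfied by $W$, one for each quaternion unit.

Several parts of the program of Ref. [3] remain open. We have chosen the Hamiltonian, and have not derived it from a relativistic preon theory. Equation (9a) is the index structure of the 48 left-handed Weyl fields of three families, which is free of gauge anomalies, but reading the spin index as a left-handed one goes beyond a static shell model. The model also conserves operators other than those of Theorem 2, such as $\vec\tau$, and we have not shown which currents acquire gauge bosons or how the family degeneracy is lifted. Within the shell model setting of Ref. [3], however, two colorless preons do yield exactly three complete families, with an exact color symmetry and with every exotic state above a gap.

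&nbsp;

**References**

[1] H. Harari, Phys. Lett. **86B**, 83 (1979).

[2] M.A. Shupe, Phys. Lett. **86B**, 87 (1979).

[3] S.L. Adler, Phys. Lett. **B332**, 358 (1994), hep-th/9404134.

[4] S.L. Adler, *Frustrated SU(4) as the preonic precursor of the standard model*, hep-th/9610190, Sec. 2. For an earlier negative conclusion on exact color in the Harari-Shupe model, see Phys. Rev. **D23**, 462 (1981).

[5] H. Harari and N. Seiberg, Phys. Lett. **98B**, 269 (1981); Nucl. Phys. **B204**, 141 (1982).

[6] B.A. Dobrescu, Phys. Rev. Lett. **128**, 241804 (2022); B. Assi, R. Plestid, A. Sengupta and J. Zupan, arXiv:2608.00166.

[7] R. Casalbuoni and R. Gatto, Phys. Lett. **88B**, 306 (1979); P. Żenczykowski, arXiv:0803.0223; C. Furey, JHEP **10**, 046 (2014).

[8] N. Gresnigt, arXiv:2601.07857; for a review, see N. Gresnigt, arXiv:2609.10569.

[9] G. Racah, Phys. Rev. **62**, 438 (1942); **63**, 367 (1943); J.S. Bell, Nucl. Phys. **12**, 117 (1959).

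[10] S.L. Adler, *Quaternionic Quantum Mechanics and Quantum Fields*, Oxford University Press, 1995.

[11] J.C. Pati and A. Salam, Phys. Rev. **D10**, 275 (1974); for a review, see J.C. Baez and J. Huerta, arXiv:0904.1556.

&nbsp;

Table 1

Multiplets of up to three shell preons of one flavor. Antisymmetry pairs each Young diagram for the indices $A$ with the transposed diagram for spin. For two indices $A$, the symmetric tensors have $\Lambda=0,2$ and the antisymmetric ones have $\Lambda=1$. For three, the antisymmetric tensor has $\Lambda=0$ and the mixed ones have $\Lambda=1,2$.

| Preons | $(\Lambda,S)$ | States |
|---|---|---|
| 0 | $(0,0)$ | 1 |
| 1 | $(1,\frac12)$ | 6 |
| 2 | $(0,0),\ (1,1),\ (2,0)$ | 15 |
| 3 | $(0,\frac32),\ (1,\frac12),\ (2,\frac12)$ | 20 |

&nbsp;

Table 2

The ground level $W$. Each entry occurs for three values of the family index $A$ and two values of the spin. The hypercharge is $Y=Q-I_{3L}$.

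| State | $(N_T,N_V)$ | Content | $Q$ | $B-L$ | Color | $I_{3L}$ | $I_{3R}$ | $Y$ |
|---|---|---|---|---|---|---|---|---|
| $e$ | (0,3) | $\bar T\bar T\bar T$ | −1 | −1 | 1 | −1/2 | 0 | −1/2 |
| $d_\ell$ | (2,1) | $\bar T\bar V\bar V$ | −1/3 | 1/3 | 3 | −1/2 | 0 | 1/6 |
| $u^c_\ell$ | (1,2) | $\bar T\bar T\bar V$ | −2/3 | −1/3 | $\bar3$ | 0 | −1/2 | −2/3 |
| $\nu^c$ | (3,0) | $\bar V\bar V\bar V$ | 0 | 1 | 1 | 0 | −1/2 | 0 |
| $\nu$ | (3,6) | $VVV$ | 0 | −1 | 1 | 1/2 | 0 | −1/2 |
| $u_\ell$ | (5,4) | $TTV$ | 2/3 | 1/3 | 3 | 1/2 | 0 | 1/6 |
| $d^c_\ell$ | (4,5) | $TVV$ | 1/3 | −1/3 | $\bar3$ | 0 | 1/2 | 1/3 |
| $e^c$ | (6,3) | $TTT$ | 1 | 1 | 1 | 0 | 1/2 | 1 |

&nbsp;

Table 3

The three-preon multiplets with $S=\tau=\frac12$ that enter Eq. (16). Tensors with three indices $A$ are symmetric ($\Lambda=1,3$; $M=3$), mixed ($\Lambda=1,2$; $M=0$) or antisymmetric ($\Lambda=0$; $M=-3$). The product of the mixed spin and flavor representations contains each symmetry type once, so each multiplet listed occurs once. Multiplet $c$ is the fractionally charged lepton doublet of Ref. [3].

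| Multiplet | Symmetry in $A$ | $\Lambda$ | $M$ | States | In $W$ |
|---|---|---|---|---|---|
| $a$ | symmetric | 1 | 3 | 12 | yes |
| $b$ | mixed | 1 | 0 | 12 | yes |
| $c$ | antisymmetric | 0 | −3 | 4 | no |
| $d$ | mixed | 2 | 0 | 20 | no |
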